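\documentclass{amsproc}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{set}[thm]{Setup}
\newtheorem{rmk}[thm]{Remark}

\def\C{{\mathbb C}}
\def\G{{\mathbb G}}
\def\P{{\mathbb P}}
\def\cH{{\mathcal H}}
\def\cI{{\mathcal I}}
\def\cO{{\mathcal O}}
\def\cU{{\mathcal U}}
\def\hT{\widehat{T}}
\def\hX{\widehat{X}}

\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\ev}{ev}

\begin{document}

\title[Grassmannians of lines in codimension two]{An elementary
classification of varieties swept out by codimension two grassmannians
of lines}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Mu\~noz and Sol\'a Conde proved that a complex projective manifold of
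dimension $2r\geq 8$ swept out by Pl\"ucker embedded grassmannians
$\G(1,r)$ is either fibered in them over a normal surface or isomorphic
to $\G(1,r+1)$. We give a short proof that uses neither Mori theory nor
any earlier classification theorem. The fibration is the natural map to
the Chow variety, and the isomorphism with $\G(1,r+1)$ is written down
as a linear map.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A smooth complex projective variety can often be identified once it is
known to be covered by subvarieties of a given type and of small
codimension. This has been done for linear spaces by Sato \cite{Sa} and
by Novelli and Occhetta \cite{NO}, for quadrics by Beltrametti and
Ionescu \cite{BI} among others, and for rational homogeneous divisors of
Picard number one by Watanabe \cite{Wa}. By a theorem of Fujita
\cite{Fu}, the grassmannian $\G(1,r)$ of lines in $\P^r$ is not an ample
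divisor on any smooth variety when $r\geq 4$, so that for it the first
interesting codimension is two. That case was settled by Mu\~noz and
Sol\'a Conde.

\begin{thm}[{\cite[Thm.~1.1]{MS}}]\label{thm:main}
Let $X$ be a smooth complex projective variety of dimension $2r$, where
$r\geq 4$, and let $H$ be a very ample line bundle on $X$. Let
$G\subset X$ be a subvariety isomorphic to $\G(1,r)$ such that $H|_G$
generates $\Pic(G)$ and $H^1(X,\cI_{G/X}(H))=0$. If the deformations of
$G$ dominate $X$, then one of the following holds:
\begin{itemize}
\item[\rm\ref{thm:main}.1.] $X$ has a morphism onto a normal surface
whose general fiber is isomorphic to $G$;
\item[\rm\ref{thm:main}.2.] $X\cong\G(1,r+1)$, and $H$ generates
$\Pic(X)$.
\end{itemize}
\end{thm}

The proof in \cite{MS}, which is the only one we know of, rests on a
chain of structure theorems. The results of Beltrametti, Sommese and
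Wi\'sniewski on the nef value morphism \cite{BSW}, together with
Fujita's theorem, reduce it to Picard number one. The normal bundle in
$X$ of a linear space $\P^{r-1}\subset G$ is then computed, by Griffiths
vanishing if $r\geq5$ and by the classification of uniform bundles of
rank five on $\P^3$ \cite{BE} if $r=4$, and the result is carried over
to nearby linear spaces by the Beilinson spectral sequence. Finally the
classification of \cite{NO} identifies a hyperplane section of $X$, this
determines the variety of minimal rational tangents, and the
classification of \cite{Sa} identifies $X$.

The purpose of this note is to prove Theorem \ref{thm:main} without any
of these tools. We use only textbook material: the theorems of Bertini,
Borel--Weil and Riemann--Roch, Zariski's main theorem, cohomology and
base change, and basic facts on Hilbert schemes, Chow varieties,
Schubert classes and vector bundles on projective space.

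For a general member $G$ of the family, the normal bundle $N_{G/X}$ is
trivial or has positive degree. In the first case the members are
pairwise disjoint, and they are the fibers of the required morphism. In
the second case we forget the family and prove a statement about a
single grassmannian.

\begin{thm}\label{thm:single}
Let $X\subset\P^n$ be a smooth projective variety of dimension $2r$,
where $r\geq4$, containing a Pl\"ucker embedded grassmannian
$G\cong\G(1,r)$. If $\det N_{G/X}$ is ample, then
$(X,\cO_X(1))\cong(\G(1,r+1),\cO(1))$.
\end{thm}

The idea comes from the model $\G(1,r)\subset\G(1,r+1)$. There the lines
through a point of $\P^r$ form a $\P^{r-1}$ in the smaller grassmannian
and a $\P^r$ in the larger one, and these $\P^r$'s fill up $\G(1,r+1)$.
In $X$, the normal bundle of $G$ provides a $\P^r$ tangent to $X$ along
each $\P^{r-1}\subset G$, and a Taylor expansion shows that it lies in
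$X$. It depends linearly on the point of $\P^r$, and this gives a linear
map from $\G(1,r+1)$ to $X$, which turns out to be an isomorphism.

Several ideas are borrowed. From \cite{MS} we keep the case division by
the degree of $N_{G/X}$, the global generation of $N^*_{G/X}(2)$, and
the restriction to the spaces $\P^{r-1}\subset G$. The closest later
work is that of Mu\~noz, Occhetta and Sol\'a Conde \cite{MOS1}, who
characterize $\G(1,r+1)$ assuming that $G$ is the zero locus of a
section of a sufficiently positive bundle on $X$. They too identify
$N_{G/X}$ with the universal bundle, relying on the classification of
rank two Fano bundles on projective spaces. The use of the flag variety
in Proposition \ref{prop:normal} is standard in the theory of uniform
bundles, cf.\ \cite{Gu}, \cite{MOS1}, \cite{MOS2}. Lemma
\ref{lem:split} follows the usual method for globally generated bundles
of small degree, which are classified in much greater generality in
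\cite{CE}. Lemma \ref{lem:taylor} adapts a familiar argument from the
study of extendability around the Zak--L'vovsky theorem, surveyed in
\cite{Lo}. The divisors used in Proposition \ref{prop:fibration} come
from the work of Bonavero, Casagrande and Druel \cite{BCD}.

Section \ref{sec:prelim} collects the facts we need on grassmannians,
linear subspaces and cycles. Section \ref{sec:family} treats the case of
trivial normal bundle, Section \ref{sec:normal} computes the normal
bundle when its degree is positive, and Section \ref{sec:proof}
constructs the isomorphism with $\G(1,r+1)$.

\subsection{Conventions and definitions.}\label{ssec:conv}

The ground field is $\C$, and $\P(W)$ is the space of one-dimensional
subspaces of a vector space $W$. For a smooth variety $X\subset\P(W)$,
we write $\hX\subset W$ for its affine cone and $\hT_xX\subset W$ for
the tangent space to $\hX$ at a nonzero vector over $x\in X$. Thus the
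fiber of $N_{X/\P(W)}(-1)$ at $x$ is $W/\hT_xX$. As in \cite{MS}, the
deformations of $G\subset X$ \emph{dominate} $X$ if the universal family
over some irreducible component of $\Hilb(X)$ through $[G]$ does.

Throughout, $r\geq4$ and $V$ is a vector space of dimension $r+1$. We
regard $\G(1,r)\subset\P(\wedge^2V)$ as the variety of two-dimensional
subspaces of $V$, with tautological sequence
$$0\to S\to V\otimes\cO\to Q\to 0,\qquad \det S=\cO(-1).$$
Its canonical bundle is $\cO(-r-1)$, and its affine tangent space at $x$
is $S_x\wedge V$. For $0\neq v\in V$ we put
$$P_v=\{x\in\G(1,r):v\in S_x\}=\P(v\wedge V)\cong\P^{r-1}.$$
A subvariety of $\P(W)$ is a \emph{Pl\"ucker embedded} $\G(1,r)$ if it
is the image of $\G(1,r)$ under an injective linear map
$\wedge^2V\to W$.

\section{Preliminaries}\label{sec:prelim}

The following properties of the grassmannian are standard.

\begin{lemma}\label{lem:grass}
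Let $G=\G(1,r)$, $r\geq4$.
\begin{itemize}
\item[\rm\ref{lem:grass}.1.] Any two points of $G$ are joined by a chain
of two lines, and any two closed subvarieties of codimension at most two
meet.
\item[\rm\ref{lem:grass}.2.] On $P=P_v$ we have
$\wedge^2Q|_P\cong\Omega_P^{r-3}(r-2)$, and $(\wedge^2Q)(-1)|_P$ has no
nonzero sections.
\item[\rm\ref{lem:grass}.3.] The natural maps $V^*\to H^0(S^*)$,
$\wedge^2V\to H^0(\wedge^2Q)$ and
$V^*\otimes\wedge^2V\to H^0(S^*\otimes\wedge^2Q)$ are surjective.
\end{itemize}
\end{lemma}

\begin{proof}
Given $x,x'\in G$, choose independent vectors $v\in S_x$ and
$v'\in S_{x'}$. The point $[v\wedge v']$ lies on a line of $P_v$ through
$x$ and on a line of $P_{v'}$ through $x'$. The class of a subvariety of
codimension at most two is a nonzero combination, with nonnegative
coefficients, of the Schubert classes
$1,\sigma_1,\sigma_2,\sigma_{1,1}$. By Pieri's formula the product of
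any two of these is effective and nonzero; the product
$\sigma_2\sigma_{1,1}=\sigma_{3,1}$ is where $r\geq 4$ is needed. This
proves \ref{lem:grass}.1.

Next, $Q|_P\cong T_P(-1)$ and $\wedge^2T_P\cong\Omega_P^{r-3}(r)$. Since
$H^0(\Omega_P^k(k))=0$ for $k\geq1$, we obtain \ref{lem:grass}.2.

The three bundles in \ref{lem:grass}.3 are irreducible homogeneous
bundles, so their spaces of sections are irreducible
$\mathrm{SL}(V)$-modules by the Borel--Weil theorem \cite{Bo}. The three
maps are equivariant and nonzero, hence surjective.
\end{proof}

The next lemma says when a linear space tangent to $X$ is contained in
$X$.

\begin{lemma}\label{lem:taylor}
Let $X\subset\P(W)$ be a smooth projective variety and $P=\P(L)\subset X$
a linear subspace with $H^0(P,N_{X/\P(W)}(-2)|_P)=0$. If $w\in W$ lies
in $\hT_xX$ for every $x\in P$, then $L+\C w\subset\hX$.
\end{lemma}

\begin{proof}
For a polynomial $g$ on $W$ write
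$$g(a+zw)=\sum_{k\geq0}g_k(a)z^k,\qquad a\in L,\ z\in\C.$$
Let $I$ be the homogeneous ideal of $X$. We must show that $g_k=0$ for
all $g\in I$ and all $k$. This holds for $k=0,1$ by hypothesis. Suppose
that $k\geq2$ is the least index for which it fails. Then
$(g'g)_k=g'_0g_k$ for every $g\in I$ and every polynomial $g'$. Hence
$g\mapsto g_k$ is a homomorphism of graded modules, of degree $-k$, from
$I$ to the coordinate ring of $P$. It defines a nonzero map of sheaves
$\cI_{X/\P(W)}\otimes\cO_P\to\cO_P(-k)$, that is, a nonzero section of
$N_{X/\P(W)}(-k)|_P$. Multiplying it by a nonzero form of degree $k-2$
on $P$ contradicts the hypothesis.
\end{proof}

\begin{rmk}\label{rmk:chow}
Effective cycles of given dimension and degree on a projective variety
are parametrized by a projective Chow variety, and a smooth family of
subvarieties over a smooth base induces a morphism to it
\cite[I.3]{Ko}. Supports vary continuously: if $y_i\to y$ in the
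classical topology, then the support of $y$ is the set of limits of
convergent sequences $(x_i)$ with $x_i$ in the support of $y_i$. Indeed,
incidence is a closed condition. Conversely, through a given point of
the support of $y$ there is a linear space $M$ of complementary
dimension meeting $y$ properly, and the zero-cycles $M\cdot y_i$
converge to $M\cdot y$.
\end{rmk}

\section{Families of grassmannians}\label{sec:family}

\begin{set}\label{set:family}
Let $X$, $H$ and $G$ be as in Theorem \ref{thm:main}, and embed $X$ by
the complete linear system $|H|$. Let $\cH$ be a dominating component of
$\Hilb(X)$ through $[G]$, with its reduced structure, and write $G_t$
for the member corresponding to $t\in\cH$. For an open subset
$\cH_0\subset\cH$, we denote by $\pi:\cU\to\cH_0$ the universal family
and by $\ev:\cU\to X$ the evaluation map.
\end{set}

\begin{lemma}\label{lem:dichotomy}
There is a smooth dense open subset $\cH_0\subset\cH$ all of whose
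members are Pl\"ucker embedded copies of $\G(1,r)$, and such that either
$\det N_{G_t/X}$ is ample for some $t\in\cH_0$, or $\ev$ is \'etale.
\end{lemma}

\begin{proof}
Since $H^1(G,T_G)=0$, the general $G_t$ is isomorphic to $\G(1,r)$. It
has the same degree as $G$, so $H|_{G_t}=\cO(1)$. By semicontinuity
$H^1(X,\cI_{G_t/X}(H))=0$, so $H^0(X,H)\to H^0(G_t,\cO(1))$ is
surjective and $G_t$ is Pl\"ucker embedded. Let $\cH_0$ be a smooth
dense open set of such members. By generic smoothness we may shrink it
so that $\ev$ is a submersion at the general point of every fiber of
$\pi$.

At $(t,x)\in\cU$ the differential of $\ev$ is the identity on $T_xG_t$,
and on the quotients it induces the evaluation at $x$ of the sections in
$T_t\cH_0\subset H^0(N_{G_t/X})$. So $T_t\cH_0$ contains two sections
whose wedge is a nonzero section of $\det N_{G_t/X}$. If this line
bundle is not ample, then it is trivial, and the two sections trivialize
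$N_{G_t/X}$. They are then a basis of $H^0(N_{G_t/X})$, hence of
$T_t\cH_0$, and $\ev$ is \'etale along $\pi^{-1}(t)$.
\end{proof}

\begin{prop}\label{prop:fibration}
If $\ev$ is \'etale, then {\rm\ref{thm:main}.1} holds.
\end{prop}

\begin{proof}
Here $\cH_0$ is a surface. We first show that its members are pairwise
disjoint. Suppose that $G_s$ meets $G_t$. The local biholomorphism $\ev$
is injective on the compact set $\pi^{-1}(t)$, hence on
$\pi^{-1}(\Delta)$ for a small ball $\Delta$ around $t$. So $G_t$ has a
classical open neighborhood $B\subset X$ with a holomorphic map
$B\to\Delta$ whose fibers are the $G_u$, $u\in\Delta$. The nonempty
fibers $G_s\cap G_u$ of its restriction to $G_s\cap B$ are pairwise
disjoint closed algebraic subsets of $G_s$ of codimension at most two.
By \ref{lem:grass}.1 there is only one of them. Thus
$G_s\cap B\subset G_t$, and so $G_s=G_t$.

It follows that $\ev$ is an isomorphism onto an open set $X_0\subset X$,
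and we get a morphism $\varphi:X_0\to\cH_0$ with fibers $G_t$. Let $Y$
be the closure of the image of $\cH_0$ in the Chow variety of $X$. After
shrinking $\cH_0$ we may identify it with an open subset of the
projective surface $Y$. For any $y\in Y$ let $G_y$ be the support of the
cycle $y$. We will show that $\varphi$ extends to a morphism $X\to Y$.

For a general hyperplane section $A$ of $Y$, let $D_A\subset X$ be the
closure of $\varphi^{-1}(A\cap\cH_0)$. It is a prime divisor. It is
disjoint from $G_t$ for $t\in\cH_0\setminus A$, and by Remark
\ref{rmk:chow} it contains $G_y$ for $y\in A$. We claim that, for every
$y\in Y$,
\begin{equation}\label{eq:saturated}
G_y\cap D_A\neq\emptyset\quad\Longrightarrow\quad G_y\subset D_A.
\end{equation}
To see this, write $y$ as a limit of points of $\cH_0\setminus A$. By
Remark \ref{rmk:chow}, \ref{lem:grass}.1 and the compactness of the
space of lines in $X$, any two points of $G_y$ are joined by a chain of
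two lines, each of them a limit of lines disjoint from $D_A$. Such a
line has intersection number zero with $D_A$, so it lies in $D_A$ as
soon as it meets it. This proves \eqref{eq:saturated}.

Suppose that the rational map $\varphi$ is not defined at $x\in X$. By
Zariski's main theorem, the closure of its graph contains $\{x\}\times T$
for some complete curve $T\subset Y$, and then $x\in G_y$ for all
$y\in T$. Since $A$ meets $T$, we have $x\in D_A$. By
\eqref{eq:saturated}, $G_y\subset D_A$ for all $y\in T$. The same holds
for a second general hyperplane section $A'$. But $D_A\cap D_{A'}$ has
dimension $2r-2$, so it supports only finitely many effective cycles of
that dimension and of given degree, whereas $T$ is infinite.

Therefore $\varphi$ extends to $X$, and it lifts to the normalization of
$Y$. The general fiber is smooth, and for dimension reasons none of its
components lies in $X\setminus X_0$. So it is one of the $G_t$.
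\end{proof}

\section{Normal bundles of positive degree}\label{sec:normal}

\begin{set}\label{set:single}
Let $G\subset X\subset\P(W)$ be as in Theorem \ref{thm:single}, and
write $W=\wedge^2V\oplus W'$. Put $\det N_{G/X}=\cO(c)$, so that
$c\geq1$, and let
$$E=N_{G/X}(-1).$$
Thus $E_x=\hT_xX/\hT_xG$ and $\det E=\cO(c-2)$. Since
$W/\hT_xG=\wedge^2Q_x\oplus W'$, the sequence of normal bundles reads
\begin{equation}\label{eq:normal}
0\to E\to \wedge^2Q\oplus(W'\otimes\cO_G)\to N_{X/\P(W)}(-1)|_G\to0.
\end{equation}
As $G$ is cut out in $\P(W)$ by quadrics, the bundle
$E^*(1)=N^*_{G/X}(2)$ is globally generated.
\end{set}

We first restrict $E$ to the maximal linear subspaces of $G$.

\begin{lemma}\label{lem:split}
We have $c\leq2$, and $E|_P\cong\cO\oplus\cO(c-2)$ for every $P=P_v$.
Moreover $H^0(P,N_{X/\P(W)}(-2)|_P)=0$, so that Lemma
{\rm\ref{lem:taylor}} applies to $P$.
\end{lemma}

\begin{proof}
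By \eqref{eq:normal} and \ref{lem:grass}.2,
\begin{equation}\label{eq:nosection}
H^0(P,E(-1)|_P)=0.
\end{equation}
The zero scheme $Z$ of a general section of the globally generated
bundle $F=E^*(1)|_P$ is empty or smooth of pure codimension two, and
there is an exact sequence
\begin{equation}\label{eq:koszul}
0\to\cO_P\to F\to\cI_{Z/P}(4-c)\to0.
\end{equation}
If $Z$ were empty, this sequence would split and $F^*$ would have a
nonzero section, against \eqref{eq:nosection}. So $Z$ meets a general
$\P^3\subset P$ (which is $P$ itself if $r=4$) in a smooth curve $C$.
This curve is cut out by surfaces of degree $4-c$, and
$\omega_C=\cO_C(-c)$ by adjunction. Hence either $c=1$ and the
components of $C$ are conics, or $c=2$ and they are lines. We check that
$C$ is connected.
\begin{itemize}
\item Let $c=1$. Two disjoint conics in $C$ would span distinct planes,
whose common line would meet $C$ in length at least four. This is
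impossible, since $C$ is cut out by cubics and contains no line.
\item Let $c=2$ and $r\geq5$. Any two subvarieties of codimension two in
$P$ meet, so $Z$ is irreducible, and so is $C$ by Bertini's theorem.
\item Let $c=2$ and $r=4$. If the map $E|_P\to W'\otimes\cO_P$ in
\eqref{eq:normal} were zero, then $E|_P$ would be a subbundle of
$\wedge^2Q|_P=\Omega_P(2)$ with quotient $\cO(2)$. This would give a
vector field without zeros on $\P^3$, which does not exist. So
$E^*|_P=F(-1)$ has a nonzero section. By \eqref{eq:koszul} the curve
$C=Z$ lies in a plane, and is therefore connected.
\end{itemize}

Thus $Z$ is irreducible of degree $3-c\leq2$ and codimension two, so it
lies in a hyperplane of $P$. Since $F(c-3)\cong E|_P$, twisting
\eqref{eq:koszul} by $\cO(c-3)$ shows that the equation of this
hyperplane lifts to a nonzero section of $E|_P$. By
\eqref{eq:nosection} this section does not vanish on a divisor. As
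$$c_2(E|_P)=c_2(F(-1))=(3-c)-(4-c)+1=0,$$
it vanishes nowhere. So $E|_P$ is an extension of $\cO(c-2)$ by $\cO$,
and it splits. In particular $H^1(P,E(-1)|_P)=0$, and the last assertion
follows from \eqref{eq:normal} and \ref{lem:grass}.2.
\end{proof}

A section of $E$ on the whole of $G$ would force $X$ to contain a cone
over $G$, and smoothness rules this out.

\begin{lemma}\label{lem:nocone}
$H^0(G,E)=0$.
\end{lemma}

\begin{proof}
By \eqref{eq:normal} and \ref{lem:grass}.3, a nonzero section of $E$ is
induced by a nonzero vector $w\in W$, which then lies in $\hT_xX$ for
all $x\in G$. Lemma \ref{lem:taylor} gives
$(v\wedge V)+\C w\subset\hX$ for every $v\neq0$. So $[w]\in X$, and
$\hT_{[w]}X$ contains all the spaces $v\wedge V$, which span
$\wedge^2V$. This gives $\binom{r+1}{2}\leq 2r+1$, which is false for
$r\geq4$.
\end{proof}

\begin{prop}\label{prop:normal}
We have $c=1$ and $E\cong S$.
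\end{prop}

\begin{proof}
Let $p$ and $q$ be the projections of the flag variety
$\{(x,[v]):v\in S_x\}$ onto $G$ and $\P(V)$. The fibers of $q$ are the
spaces $P_v$, and those of $p$ are the lines of $\P(V)$. By Lemma
\ref{lem:split} and cohomology and base change, $K=q_*p^*E$ is a vector
bundle of rank $c$, and $q^*K$ is a subbundle of $p^*E$. By Lemma
\ref{lem:nocone}, $H^0(K)=H^0(E)=0$.

If $c=2$, then $q^*K=p^*E$, so $K$ is trivial on every line. A bundle on
projective space with this property is trivial
\cite[Ch.~I, Thm.~3.2.1]{OSS}, which contradicts $H^0(K)=0$. Hence $c=1$
and $K=\cO(-d)$ with $d\geq1$.

Let $h=c_1(\cO_G(1))$ and $\xi=c_1(q^*\cO(1))$. We have subbundles
$q^*\cO(-1)\subset p^*S$ and $q^*\cO(-d)\subset p^*E$, and
$c_1(S)=c_1(E)=-h$. Therefore
$$\xi^2-\xi\cdot p^*h+p^*c_2(S)=0,\qquad
d^2\xi^2-d\,\xi\cdot p^*h+p^*c_2(E)=0.$$
Applying $p_*$ gives $p_*(\xi^2)=h$ and $d^2p_*(\xi^2)=dh$, so $d=1$.
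Since $p_*q^*\cO(1)=S^*$, the inclusion $q^*\cO(-1)\subset p^*E$ is
induced by a homomorphism $S\to E$. This homomorphism kills no nonzero
vector $v\in S_x$, for any $x$, so it is an isomorphism.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:single}]
We keep the notation of \ref{set:single}. By \eqref{eq:normal} and
\ref{lem:grass}.3, the isomorphism $S\to E$ of Proposition
\ref{prop:normal} is induced by a linear map $\lambda:V\to W$. Thus
$$\lambda(v)\in\hT_xX\setminus\hT_xG
\qquad\text{for all } v\neq0 \text{ and all } x\in P_v.$$
Since $v\wedge V\subset\hT_xG$ for $x\in P_v$, this and Lemma
\ref{lem:taylor} give
\begin{equation}\label{eq:spaces}
\lambda(v)\notin v\wedge V,\qquad (v\wedge V)+\C\lambda(v)\subset\hX
\qquad\text{for all } v\neq0.
\end{equation}

Let $G'\cong\G(1,r+1)$ be the grassmannian of two-dimensional subspaces
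of $V\oplus\C e$, and consider the linear map
$$\wedge^2(V\oplus\C e)\longrightarrow W,\qquad
\eta+v\wedge e\longmapsto\eta+\lambda(v)
\qquad(\eta\in\wedge^2V,\ v\in V).$$
Every two-dimensional subspace of $V\oplus\C e$ contains a nonzero
$v\in V$, so its Pl\"ucker vector has the form $v\wedge(u+ze)$ with
$u\in V$ and $z\in\C$. By \eqref{eq:spaces} its image
$v\wedge u+z\lambda(v)$ is a nonzero vector of $\hX$. We obtain a
morphism
$$f:G'\to X,\qquad f^*\cO_X(1)=\cO_{G'}(1),$$
which restricts to the given embedding on $G\subset G'$. It is finite
because $f^*\cO_X(1)$ is ample, and surjective because $\dim G'=\dim X$.

By adjunction and $c=1$, both $K_X$ and $K_{G'}$ restrict to
$\cO(-r-2)$ on $G$. So the ramification divisor of $f$, which is an
effective divisor of class $K_{G'}-f^*K_X$, has degree zero on the lines
of $G$. Every nonzero effective divisor on $G'$ is ample, hence $f$ is
\'etale. By Riemann--Roch,
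$$1=\chi(\cO_{G'})=\deg(f)\,\chi(\cO_X),$$
so $\deg(f)=1$ and $f$ is an isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Choose $\cH_0$ as in Lemma \ref{lem:dichotomy}. If $\ev$ is \'etale,
then Proposition \ref{prop:fibration} gives \ref{thm:main}.1. Otherwise
$X$ contains a Pl\"ucker embedded grassmannian $G_t$ with
$\det N_{G_t/X}$ ample, and Theorem \ref{thm:single} gives
\ref{thm:main}.2.
\end{proof}

\begin{thebibliography}{MOS2}

\bibitem[BE]{BE} E. Ballico and Ph. Ellia, \emph{Fibr\'es uniformes de
rang $5$ sur $\P^3$}, Bull. Soc. Math. France \textbf{111} (1983),
59--87.

\bibitem[BI]{BI} M. C. Beltrametti and P. Ionescu, \emph{On manifolds
swept out by high dimensional quadrics}, Math. Z. \textbf{260} (2008),
229--234.

\bibitem[BSW]{BSW} M. C. Beltrametti, A. J. Sommese and J. A.
Wi\'sniewski, \emph{Results on varieties with many lines and their
applications to adjunction theory}, Complex algebraic varieties
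(Bayreuth, 1990), Lecture Notes in Math. 1507, Springer, 1992, 16--38.

\bibitem[BCD]{BCD} L. Bonavero, C. Casagrande and S. Druel, \emph{On
covering and quasi-unsplit families of curves}, J. Eur. Math. Soc.
\textbf{9} (2007), 45--57.

\bibitem[Bo]{Bo} R. Bott, \emph{Homogeneous vector bundles}, Ann. of
Math. \textbf{66} (1957), 203--248.

\bibitem[CE]{CE} L. Chiodera and Ph. Ellia, \emph{Rank two globally
generated vector bundles with $c_1\leq5$}, Rend. Istit. Mat. Univ.
Trieste \textbf{44} (2012), 413--422.

\bibitem[Fu]{Fu} T. Fujita, \emph{Vector bundles on ample divisors},
J. Math. Soc. Japan \textbf{33} (1981), 405--414.

\bibitem[Gu]{Gu} M. Guyot, \emph{Caract\'erisation par l'uniformit\'e
des fibr\'es universels sur la grassmannienne}, Math. Ann. \textbf{270}
(1985), 47--62.

\bibitem[Ko]{Ko} J. Koll\'ar, \emph{Rational curves on algebraic
varieties}, Ergeb. Math. Grenzgeb. (3) 32, Springer, 1996.

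\bibitem[Lo]{Lo} A. F. Lopez, \emph{On the extendability of projective
varieties: a survey}, with an appendix by T. Dedieu, arXiv:2102.04431.

\bibitem[MOS1]{MOS1} R. Mu\~noz, G. Occhetta and L. E. Sol\'a Conde,
\emph{An extension of Fujita's non extendability theorem for
Grassmannians}, arXiv:0906.4695.

\bibitem[MOS2]{MOS2} R. Mu\~noz, G. Occhetta and L. E. Sol\'a Conde,
\emph{Uniform vector bundles on Fano manifolds and applications},
arXiv:0911.2606.

\bibitem[MS]{MS} R. Mu\~noz and L. E. Sol\'a Conde, \emph{Varieties
swept out by grassmannians of lines}, Interactions of classical and
numerical algebraic geometry, Contemp. Math. 496, Amer. Math. Soc.,
2009, 303--316; arXiv:0810.0129.

\bibitem[NO]{NO} C. Novelli and G. Occhetta, \emph{Projective manifolds
containing a large linear subspace with nef normal bundle},
arXiv:0712.3406.

\bibitem[OSS]{OSS} C. Okonek, M. Schneider and H. Spindler, \emph{Vector
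bundles on complex projective spaces}, Progr. Math. 3, Birkh\"auser,
1980.

\bibitem[Sa]{Sa} E. Sato, \emph{Projective manifolds swept out by
large-dimensional linear spaces}, Tohoku Math. J. (2) \textbf{49}
(1997), 299--321.

\bibitem[Wa]{Wa} K. Watanabe, \emph{Classification of embedded
projective manifolds swept out by rational homogeneous varieties of
codimension one}, Pacific J. Math. \textbf{252} (2011), 493--497.

\end{thebibliography}

\end{document}
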